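\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{\mathbb{O}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Mz}{\mathcal{M}_0}
\newcommand{\per}{\operatorname{per}}

\title{Entropy pairs and disjointness from zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the topological dynamical systems that are disjoint from all minimal systems of zero entropy. For minimal actions of countable amenable groups, the criterion is a transfinite process: start from the singletons, and keep merging two closed sets whenever they form an entropy pair in the system of sets built so far. Disjointness holds if and only if the whole space is reached. This differs from completely positive entropy (CPE). Minimal $\Z$-systems in the first two CPE classes satisfy the criterion, but we construct a minimal subshift in CPE class $3$ that does not, and that is not even mildly mixing. Finally, no Borel criterion exists: the minimal subshifts disjoint from all minimal zero-entropy systems form a complete coanalytic set.
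\end{abstract}

\section{Introduction}

Two topological dynamical systems $X$ and $Y$ are \emph{disjoint}, written $X \perp Y$, if $X \times Y$ has no proper subsystem that projects onto both \cite{Fu67}. In ergodic theory, a system is disjoint from all zero-entropy systems precisely when all its nontrivial factors have positive entropy. Entropy pairs were introduced by Blanchard \cite{Bl93} to prove a topological counterpart of one direction of this theorem. Write $\EP(X)$ for the set of entropy pairs of $X$ together with the diagonal, and $\Mz$ for the class of minimal zero-entropy systems. Blanchard showed that if $(X,T)$ is \emph{diagonal}, meaning $(x,Tx) \in \EP(X)$ for all $x$, then $X \perp \Mz$.

This leaves the problem of finding the exact condition. Huang, Park and Ye \cite{HuPaYe07} gave necessary conditions, namely an invariant measure of full support and, for transitive systems, weak mixing. See \cite{Wu26} for recent work on this and related classes. The obvious candidate is \emph{completely positive entropy} (CPE) \cite{Bl92}, that is, having no nontrivial zero-entropy factor. For general systems CPE is far from sufficient \cite{BlLa93}. For minimal systems we do not know of an earlier answer. In particular, the minimal CPE system without uniformly positive entropy found by Song and Ye \cite{SoYe09} is diagonal.

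CPE is itself described by a transfinite process. Put $\EP(X)^{(1)} = \EP(X)$, and then take transitive and topological closures in turn. A system has CPE when this \emph{close-up process} reaches $X^2$, and its \emph{CPE class} is the stage where that happens \cite{BaGa21}. Salo \cite{Sa19} realized all countable classes by subshifts, and CPE is a complete coanalytic property \cite{We19,DaGa21}.

In this paper we determine which systems are disjoint from $\Mz$. The answer comes from a different process, which never uses transitivity and instead computes new entropy pairs at every stage. The acting group $G$ is countably infinite and amenable, and $2^X$ is the system of nonempty closed subsets of $X$.

\begin{definition}
Define an increasing sequence of subsystems of $2^X$ by
\begin{align*}
\Cl_0(X) &= \{\{x\} \;|\; x \in X\}, \\
\Cl_{\alpha+1}(X) &= \{K \cup L \;|\; (K,L) \in \EP(\Cl_\alpha(X))\}, \\
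\Cl_\lambda(X) &= \overline{\textstyle\bigcup_{\alpha<\lambda} \Cl_\alpha(X)} \qquad \mbox{for limit ordinals } \lambda.
\end{align*}
This \emph{merging process} stabilizes at a countable ordinal. We write $\Cl(X)$ for its final value and call the elements of $\Cl(X)$ \emph{clusters}.
\end{definition}

For $J \subset X \times Y$, call the sets $J^y = \{x \;|\; (x,y) \in J\}$ the \emph{fibers} of $J$. The clusters describe exactly what a zero-entropy system is unable to tell apart.

\begin{restatable}{theorem}{fibers}
\label{thm:Fibers}
Let $X$ be a $G$-system.
\begin{itemize}
\item[(a)] If $Y$ has zero entropy and $J \subset X \times Y$ is a subsystem projecting onto $X$, then every cluster of $X$ is contained in a fiber of $J$.
\item[(b)] There are such $Y$ and $J$, with $Y$ an inverse limit of zero-entropy subshifts, for which every fiber of $J$ is contained in a cluster.
\end{itemize}
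\end{restatable}

Part (a) iterates Blanchard's lifting argument. The content is in (b), where we have to build a system of entropy exactly zero, which in general is not a factor of $X$. This system takes over the role that the Pinsker factor has in ergodic theory, and it yields a converse to Blanchard's theorem.

\begin{restatable}{theorem}{minimalthm}
\label{thm:Minimal}
For a minimal $G$-system $X$, the following are equivalent:
\begin{itemize}
\item[(1)] $X \perp \Mz$;
\item[(2)] $X$ is disjoint from every minimal zero-entropy subshift;
\item[(3)] $X$ is itself a cluster.
\end{itemize}
For $G = \Z$, they are also equivalent to:
\begin{itemize}
\item[(4)] some cluster contains both $x$ and $Tx$ for some $x \in X$.
\end{itemize}
\end{restatable}

For $\Z$ we can drop minimality. The statement is modeled on the theorem of Huang, Shao, Xu and Ye \cite{HuShXuYe25} that $X$ is disjoint from all minimal systems if and only if the minimal subsets of $X$ that are disjoint from $X$ have dense union. As there, the condition refers to disjointness from systems found inside $X$.

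\begin{restatable}{theorem}{generalthm}
\label{thm:General}
A $\Z$-system $X$ satisfies $X \perp \Mz$ if and only if every nonempty open subset of $X$ meets a closed set $K$ which is contained in a cluster, and whose orbit closure in $2^X$ is minimal and disjoint from $X$.
\end{restatable}

Next we find the exact level of the CPE hierarchy where disjointness is lost.

\begin{restatable}{theorem}{classtwo}
\label{thm:ClassTwo}
Let $X$ be a minimal $\Z$-system. If $(x,Tx)$ is in the transitive closure of $\EP(X)$ for some $x$, in particular if $X$ is in CPE class $1$ or $2$, then $X \perp \Mz$.
\end{restatable}

\begin{restatable}{theorem}{classthree}
\label{thm:ClassThree}
There is a minimal subshift $X \subset \{0,1\}^\Z$ in CPE class $3$ which is not disjoint from some minimal zero-entropy subshift, and is not mildly mixing.
\end{restatable}

In contrast, Zhang and Zhou \cite{ZhZh26} recently proved that minimal systems in CPE class $1$ are mixing.

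One might hope to replace the merging process by a direct condition on entropy tuples, entropy sets \cite{DoYeZh06} or invariant measures. Our last theorem rules out every Borel condition.

\begin{restatable}{theorem}{completethm}
\label{thm:Complete}
The set of minimal subshifts $X \subset \{0,1\}^\Z$ with $X \perp \Mz$ is complete coanalytic, and the reduction can be taken to produce only subshifts of CPE class at most $3$. For every countable ordinal $\alpha$ there is a minimal subshift $X \perp \Mz$ with $X \notin \Cl_\alpha(X)$.
\end{restatable}

Theorems~\ref{thm:ClassThree} and~\ref{thm:Complete} come from one construction in three steps. First we turn a tree into subshifts over large integer alphabets. If the tree is ill-founded, they can be followed within error $1$ by zero-entropy subshifts, and if it is well-founded, they have very wide clusters. Next we pack these subshifts into a minimal system, and use them to perturb a constant roof function by a convergent series of coboundaries. Finally we record the integer parts of the times at which the special flow crosses its base. The entropy pairs we put in displace these times only slightly. Long chains of them add up to a full shift, which gives CPE, but a zero-entropy clock can keep approximate time unless the tree is well-founded.

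We do not know whether the examples can be made uniquely ergodic, whether Theorems~\ref{thm:General}--\ref{thm:Complete} extend to other amenable groups, or whether every minimal $X \perp \Mz$ is mixing.

\section{Definitions}

A \emph{($G$-)system} is a nonempty compact metric space with an action of $G$ by homeomorphisms, and a \emph{subsystem} is a nonempty closed invariant subset. For $G = \Z$ the generator is usually called $T$ on $X$ and $S$ on $Y$. The shift on $A^G$ is $(hy)_g = y_{gh}$, and on $A^\Z$ we write $\sigma(x)_t = x_{t+1}$. Subshifts have finite alphabets. We write $[a] = \{x \;|\; x_0 = a\}$, and $\bar a$ for the constant sequence. Arithmetic operations, maxima and inequalities of sequences are coordinatewise. The space $2^X$ has the Hausdorff metric. A \emph{joining} is a subsystem of $X \times Y$ projecting onto $X$ and $Y$. The projection to a minimal system is automatically onto.

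A minimal $\Z$-system is \emph{mildly mixing} if for all nonempty open $U,V$, the set $\{t \;|\; T^tU \cap V \neq \emptyset\}$ meets every \emph{IP-set}, that is, the set of finite sums of any sequence of positive integers. See \cite{HuYe04} for equivalent definitions.

A set $I \subset G$ is an \emph{independence set} for $(A_1,\dots,A_k)$, where $A_i \subset X$, if $\bigcap_{g \in F} g^{-1}A_{\tau(g)} \neq \emptyset$ for all finite $F \subset I$ and all $\tau : F \to \{1,\dots,k\}$. The tuple has \emph{positive independence density} if for some $q > 0$, every finite $F \subset G$ contains an independence set of size at least $q|F|$. It is enough to check this along a F{\o}lner sequence. A point of $X^k$ is an \emph{IE-tuple} if all its product neighborhoods have positive independence density. An IE-tuple of a subsystem is one of the whole system. We use the following facts from \cite[Section~3]{KeLi07} and \cite[Chapter~12]{KeLi16}.
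\begin{itemize}
\item[(F1)] The entropy pairs are the IE-pairs off the diagonal. The set $\EP(X)$ is a subsystem of $X^2$, and it equals the diagonal if and only if $X$ has zero entropy.
\item[(F2)] A factor map $X \to X'$ maps the IE-tuples of $X$ onto those of $X'$, and so maps $\EP(X)$ onto $\EP(X')$.
\item[(F3)] If a tuple of closed sets has positive independence density, then their product contains an IE-tuple.
\item[(F4)] If an open cover $(U_1,\dots,U_k)$ has positive entropy, then $\prod_i U_i^c$ contains an IE-tuple.\footnote{This follows from the equality of entropy tuples and nondiagonal IE-tuples \cite[Theorem~3.16]{KeLi07}. If there is no such tuple, then the distinct entries of each point of $\prod_i U_i^c$ have disjoint closed neighborhoods whose complements form a zero-entropy cover. Finitely many of the corresponding product neighborhoods cover $\prod_i U_i^c$, and the join of their covers refines $(U_1,\dots,U_k)$.}
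\end{itemize}

A \emph{tree} is a nonempty prefix-closed subset of $\N^*$, where $0 \in \N$. It is \emph{well-founded} if it has no infinite branch. The well-founded trees form a complete coanalytic set \cite{Ke95}. Completeness is understood with respect to Borel reductions.

\section{The proofs}

\subsection{Unions of IE-tuples}

The merging process only mentions pairs. We first show that it takes care of longer tuples as well.

\begin{lemma}
\label{lem:Pairing}
If $(x_1,y_1,\dots,x_k,y_k)$ is an IE-tuple of $X$, then $((x_1,y_1),\dots,(x_k,y_k))$ is an IE-tuple of the system $\EP(X)$.
\end{lemma}

\begin{proof}
Each $(x_i,y_i)$ is in $\EP(X)$. Take closed neighborhoods $A_i \ni x_i$ and $B_i \ni y_i$. The independence sets for $(A_1,B_1,\dots,A_k,B_k)$ form a closed subset of $\{0,1\}^G$, invariant under right translations. Take independence sets $I_n$ occupying a fixed proportion of F{\o}lner sets $F_n$, and a weak limit point of the laws of $I_nh^{-1}$, with $h$ uniform in $F_n$. This gives a random independence set $I$ with a right-invariant law, such that $q = \Pr(g \in I) > 0$.

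Let $Q \subset G$ be finite and nonempty. The mean of $|I \cap Q|$ is $q|Q|$, so some $F \subset Q$ satisfies $|F| \geq q|Q|$ and $c = \Pr(F \subset I) > 0$. It suffices to show that $F$ is an independence set, in $\EP(X)$, for the sets $A_i \times B_i$. Fix $\tau : F \to \{1,\dots,k\}$ and put
\[ A = \bigcap_{g \in F} g^{-1}A_{\tau(g)}, \qquad B = \bigcap_{g \in F} g^{-1}B_{\tau(g)}. \]
For any finite $Q' \subset G$, some value of $I$ contains $Fh$ for at least $c|Q'|$ elements $h \in Q'$. Among these we can greedily pick a set $H$ of size at least $c|Q'|/|F|^2$ for which the sets $Fh$ are pairwise disjoint. Since $FH \subset I$, the set $H$ is an independence set for $(A,B)$. By (F3), $A \times B$ meets $\EP(X)$, which is what we needed.
\end{proof}

\begin{lemma}
\label{lem:Tuples}
If $(K_1,\dots,K_k)$ is an IE-tuple of $\Cl(X)$, then $K_1 \cup \dots \cup K_k$ is a cluster.
\end{lemma}

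\begin{proof}
By repeating entries, assume $k$ is a power of $2$. Union is a continuous equivariant map $\EP(\Cl(X)) \to \Cl(X)$, so for $k > 1$, Lemma~\ref{lem:Pairing} and (F2) show that $(K_1 \cup K_2, \dots, K_{k-1} \cup K_k)$ is an IE-tuple of $\Cl(X)$. Now use induction.
\end{proof}

\subsection{Clusters as fibers}

Call a finite family $\mathcal{U} = (U_i)_{i \in I}$ of open subsets of $X$ a \emph{trap} if every cluster is contained in one of its members. The join of finitely many traps is a trap. For a finite set $D \subset G$ and $a \in I^D$, write $U_a = \bigcap_{g \in D} g^{-1}U_{a_g}$.

\begin{lemma}
\label{lem:Traps}
Let $(U_i)_{i \in I}$ be a trap and $\epsilon > 0$. For every sufficiently invariant finite $D \subset G$ there is $B_D \subset I^D$ such that $|B_D| \leq e^{\epsilon|D|}$ and $(U_a)_{a \in B_D}$ is a trap.
\end{lemma}

\begin{proof}
The sets $\langle U_i \rangle = \{K \in \Cl(X) \;|\; K \subset U_i\}$ form an open cover of $\Cl(X)$. If it had positive entropy, (F4) would give an IE-tuple of clusters $K_i \not\subset U_i$. Their union would be a cluster by Lemma~\ref{lem:Tuples}, and would lie in no $U_i$. So the cover has zero entropy. Its join over $D$ consists of the sets $\langle U_a \rangle$ for $a \in I^D$, and we take a smallest subcover.
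\end{proof}

The output of this lemma is again a trap, so the lemma can be applied to it. This is what lets us get from small entropy to zero entropy.

We use the tiling theorem of Downarowicz, Huczek and Zhang \cite{DoHuZh19}: for any prescribed degree of invariance, there are a finite set $\mathcal{D}$ of finite subsets of $G$ with that invariance, and a zero-entropy subshift whose points encode partitions of $G$ into tiles $Dc$ with $D \in \mathcal{D}$. The tile $Dc$ is encoded by the symbol $D$ at $c$. For $G = \Z$, a periodic tiling by intervals will do.

\fibers*

\begin{proof}
For (a), the nonempty closed sets contained in some fiber form a subsystem $\mathcal{F}$ of $2^X$ containing $\Cl_0(X)$. We show $\Cl_\alpha(X) \subset \mathcal{F}$ by induction, the limit steps being clear. If $\Cl_\alpha(X) \subset \mathcal{F}$, then $\Cl_\alpha(X)$ is a factor of
\[ \{(K,y) \in \Cl_\alpha(X) \times Y \;|\; K \subset J^y\}. \]
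By (F2), an entropy pair $(K,L)$ of $\Cl_\alpha(X)$ lifts to an entropy pair $((K,y),(L,y'))$. Since $Y$ has zero entropy, $y = y'$, so $K \cup L \subset J^y$.

For (b), compactness of $\Cl(X)$ gives for each $n \geq 1$ a trap $\mathcal{N}^n$ whose members are open $1/n$-neighborhoods of clusters. We define traps $\mathcal{U}^n = (U^n_i)_{i \in I_n}$, starting from $\mathcal{U}^1 = \mathcal{N}^1$. Given $\mathcal{U}^n$, take a zero-entropy subshift $Z_n$ of tilings whose shapes $D \in \mathcal{D}_n$ are invariant enough for Lemma~\ref{lem:Traps} with $\epsilon = 1/n$. Let $B_D \subset I_n^D$ be the resulting sets of words, and put
\[ \mathcal{U}^{n+1} = \mathcal{N}^{n+1} \vee \bigvee_{D \in \mathcal{D}_n} (U^n_a)_{a \in B_D}. \]
We index this by the product $I_{n+1}$ of the index sets, so that a symbol of $I_{n+1}$ specifies a word of $B_D$ for each $D \in \mathcal{D}_n$.

Define a continuous equivariant map $\phi_n : Z_n \times I_{n+1}^G \to I_n^G$ as follows. If $Dc$ is a tile of $z$ and $a \in B_D$ is the word specified by $y_c$, then $\phi_n(z,y)_{gc} = a_g$ for $g \in D$. The restriction of $\phi_n(z,y)$ to a F{\o}lner set $F$ is determined by the tiles that meet $F$ and by one word for each of them. There are $e^{o(|F|)}$ possibilities for the tiles, and their total size is $(1+o(1))|F|$. So the image of $\phi_n$ has entropy at most $1/n$. Let
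\[ Y = \Big\{ (z^n,y^n)_n \in \prod_n (Z_n \times I_n^G) \;\Big|\; \forall n: y^n = \phi_n(z^n,y^{n+1}) \Big\}. \]
For every $N \geq n$, the projection of $Y$ to the first $n$ components is a factor of a subsystem of $Z_1 \times \dots \times Z_N \times \operatorname{im} \phi_N$. Its entropy is therefore at most $1/N$ for all such $N$, hence zero.

Say that $y \in I_n^G$ is an \emph{$n$-name} of $x \in X$ if $gx \in \overline{U^n_{y_g}}$ for all $g \in G$. If $y$ is an $(n+1)$-name of $x$, then $\phi_n(z,y)$ is an $n$-name of $x$ for every $z$, because $cx \in \overline{U^n_a}$ implies $gcx \in \overline{U^n_{a_g}}$. Let $J$ consist of those $(x,(z^n,y^n)_n) \in X \times Y$ for which each $y^n$ is an $n$-name of $x$. This set is closed and invariant. Singletons are clusters, so every $x$ has an $N$-name for every $N$. Applying the maps $\phi_n$ to it and using compactness, we see that $J$ projects onto $X$.

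Finally, for each $n$, a fiber of $J$ lies in the closure of a member of $\mathcal{U}^n$, and thus within distance $1/n$ of some cluster $K_n$. Any limit point of $(K_n)_n$ is a cluster containing the fiber.
\end{proof}

\subsection{Disjointness for minimal systems}

The next lemma is Blanchard's argument \cite{Bl93}, separated from its use of entropy.

\begin{lemma}
\label{lem:Diagonal}
Let $X,Y$ be $\Z$-systems with $Y$ minimal. Suppose that for every joining $J$ and every $x \in X$, some fiber of $J$ contains both $x$ and $Tx$. Then $X \perp Y$.
\end{lemma}

\begin{proof}
By Zorn's lemma, it is enough to consider a joining $J$ which is minimal under inclusion among joinings. By assumption $\{(x,y) \in J \;|\; (Tx,y) \in J\}$ is a joining, so it equals $J$. Thus $T \times \mathrm{id}$ maps $J$ into itself, and hence so does $\mathrm{id} \times S^{-1}$. As $Y$ is minimal, $J = X \times Y$.
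\end{proof}

\minimalthm*

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $J_0$ be a minimal subsystem of the system $J$ from Theorem~\ref{thm:Fibers}(b). It is a joining of $X$ with a minimal $Y_0 \subset Y$, which is an inverse limit of minimal zero-entropy subshifts. By (2), $J_0$ maps onto the product of $X$ with each of them, so $J_0 = X \times Y_0$. Thus $X$ is a fiber of $J$, and (3) follows.

Assume (3). By Theorem~\ref{thm:Fibers}(a), a joining of $X$ with $Y \in \Mz$ has a fiber equal to $X$. The points of $Y$ with this fiber form a subsystem, which gives (1).

For $G = \Z$, (3) trivially implies (4). If (4) holds, the points $x$ that share a cluster with $Tx$ form a subsystem, so all points do. Then (1) follows from Theorem~\ref{thm:Fibers}(a) and Lemma~\ref{lem:Diagonal}.
\end{proof}

For the next proof, recall that the semigroup $\beta\Z$ acts on every $\Z$-system, compatibly with products, subsystems and $T$, and that $p \mapsto px$ is continuous, with image the orbit closure of $x$. If $u$ is a minimal idempotent, then $\Gamma = u(\beta\Z)u$ is a group with identity $u$. See \cite{Au88}.

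\classtwo*

\begin{proof}
Let $Y \in \Mz$. We claim that for each $(x,x') \in \EP(X)$ fixed by $u$, some $\gamma \in \Gamma$ maps $x$ to $x'$ and fixes $uY$ pointwise.

For $y_1,\dots,y_m \in uY$, the orbit closure of $(x,y_1,\dots,y_m)$ projects onto $X$. Lift $(x,x')$ to it using (F2). Since $Y^m$ has zero entropy, the two lifts agree in $Y^m$. In other words, there are $p,q \in \beta\Z$ with $px = x$, $qx = x'$ and $py_i = qy_i$ for all $i$. These conditions on $(p,q)$ are closed, so by compactness we can have $py = qy$ for all $y \in uY$ at once. They still hold after we replace $p,q$ by $upu, uqu \in \Gamma$, and then $\gamma = qp^{-1}$ proves the claim.

Now take a finite $\EP(X)$-chain from $x$ to $Tx$. After applying $u$, we may assume that $u$ fixes all its points. Composing along the chain, we get $\gamma \in \Gamma$ which fixes $uY$ pointwise and has $\gamma x = Tx$. If $J$ is a joining and $(x,y) \in J$, then $J$ contains $(x,uy)$ and $\gamma(x,uy) = (Tx,uy)$. So $x$ and $Tx$ share a fiber. By minimality this holds for every point of $X$, and Lemma~\ref{lem:Diagonal} applies.
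\end{proof}

\subsection{Disjointness for arbitrary systems}

From now on $G = \Z$. Huang and Ye \cite{HuYe05} showed that every thickly syndetic set contains the support of a nonzero uniformly recurrent binary sequence. We need a version of this that keeps the entropy at zero.

\begin{lemma}
\label{lem:Avoid}
Let $Y$ be a zero-dimensional zero-entropy system. Let $F \subset Y$ be closed, and suppose $F \cap Y_0$ is nowhere dense in $Y_0$ for every minimal $Y_0 \subset Y$. Then there is a minimal zero-entropy binary subshift $Y' \neq \{\bar 0\}$ such that for each $y \in Y$, some $y' \in Y'$ has $y'_t = 0$ whenever $S^ty \in F$.
\end{lemma}

\begin{proof}
Let $\Z_2$ be the dyadic odometer. Call a continuous equivariant map $f : Y \times \Z_2 \to \{0,1\}^\Z$ \emph{safe} if $f(y,z)_t = 0$ whenever $S^ty \in F$.

For each $N$, the open set $Y \setminus \bigcup_{|t| \leq N} S^{-t}F$ meets every minimal set, and thus every orbit. By compactness it has a clopen subset $O$ which meets all orbit segments of some length $M$. Use $z \in \Z_2$ to cut $\Z$ into blocks of equal length greater than $M+2N+1$, and mark in each block the first $t$ with $S^ty \in O$. These \emph{$N$-marks} depend continuously and equivariantly on $(y,z)$. Their gaps are bounded and exceed $2N+1$, and $S^ty \notin F$ when $t$ is within $N$ of a mark.

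We construct mixing shifts of finite type (SFTs) $\Xi_0 \supset \Xi_1 \supset \cdots$ and safe maps $f_n$ with values in $\Xi_n$, starting from $\Xi_0 = \{0,1\}^\Z$ and $f_0 = \bar 0$. Let $u_n$ be a word of $\Xi_n$ containing all its words of length $n+1$. Since $\Xi_n$ is a mixing SFT, for large $N$ we can rewrite any of its words of length $2N+1$ so that it contains $u_n$, without changing a prefix and a suffix longer than the memory of $\Xi_n$. Apply a fixed such rule to $f_n(y,z)$ around each $N$-mark, and call the result $f_{n+1}(y,z)$. This map is safe. Its image $Z \subset \Xi_n$ has zero entropy, and contains $u_n$ with bounded gaps.

Choose $g$ so that any two words of $\Xi_n$ can be joined across every gap of length at least $g$. For large $\ell$, consider the points of $\Xi_n$ that can be cut into words of $Z$ of length $\ell$, separated by gaps of length $g$ or $g+1$. They form a subshift containing $Z$ in which $u_n$ occurs with bounded gaps. It is mixing, since both gap lengths are always available, and its entropy tends to $0$ as $\ell \to \infty$. So for large $\ell$, an SFT approximation of it of high order is a mixing SFT $\Xi_{n+1}$ with $Z \subset \Xi_{n+1} \subset \Xi_n$, which has entropy below $1/(n+1)$ and contains $u_n$ with bounded gaps.

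The subshift $Y' = \bigcap_n \Xi_n$ has zero entropy. It is minimal because each of its words occurs in some $u_n$, and it is not $\{\bar 0\}$ because $u_0$ contains $1$. For $y'$, take a limit point of $(f_n(y,0))_n$.
\end{proof}

\generalthm*

\begin{proof}
Suppose the condition holds, and let $J$ be a joining of $X$ with $Y \in \Mz$. Take a set $K$ as in the statement, with orbit closure $\mathcal{K}$. By Theorem~\ref{thm:Fibers}(a), the closed invariant set $\{(L,y) \in \mathcal{K} \times Y \;|\; L \subset J^y\}$ is nonempty, so it projects onto $Y$. Hence
\[ \{(x,L) \in X \times \mathcal{K} \;|\; \exists y: \{x\} \cup L \subset J^y\} \]
is a joining, and equals $X \times \mathcal{K}$. So each $x \in X$ shares a fiber with $K$. Such sets $K$ have dense union, and sharing a fiber is a closed relation, so any two points of $X$ share a fiber. Lemma~\ref{lem:Diagonal} gives $X \perp Y$.

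Conversely, suppose $X \perp \Mz$, and take $Y,J$ from Theorem~\ref{thm:Fibers}(b). Given a nonempty open set, choose a nonempty open $U$ whose closure lies in it. The set $F = \{y \;|\; J^y \cap \overline{U} \neq \emptyset\}$ is closed. If Lemma~\ref{lem:Avoid} applied to $F$, then
\[ \{(x,y') \in X \times Y' \;|\; T^tx \notin U \mbox{ whenever } y'_t = 1\} \]
would be a joining that misses $U \times [1]$, which is impossible. So $F \cap Y_0$ has nonempty interior in some minimal $Y_0 \subset Y$.

We finish with Glasner's construction of quasifactors \cite{Gl75}. The map $y \mapsto J^y$ from $Y_0$ to $2^X$ is upper semicontinuous, so its continuity points are dense. Pick such a point $y_0 \in F$. Then $K = J^{y_0}$ meets $\overline U$ and is contained in a cluster. In the orbit closure $Y^*$ of $(y_0,K)$, the only point over $y_0$ is $(y_0,K)$. Every subsystem of $Y^*$ thus contains this point, so $Y^*$ is minimal. A joining of $X$ and $Y^*$ maps onto $X \times Y_0$, as $X \perp Y_0$. It therefore contains $X \times \{(y_0,K)\}$, and is the whole product. The orbit closure of $K$ is a factor of $Y^*$, so it too is minimal and disjoint from $X$.
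\end{proof}

\subsection{Trees as subshifts}

We will move clusters along maps that are equivariant only up to a random parameter and a change of time.

\begin{lemma}
\label{lem:Random}
Let $(V,S)$ and $(X,T)$ be systems, $(Z,\nu,\theta)$ a probability-preserving system, and $\rho : Z \to \{1,\dots,M\}$ measurable. Let $\psi_z : V \to X$ be continuous maps, depending measurably on $z$, such that
\[ T^{\rho(z)} \circ \psi_z = \psi_{\theta z} \circ S \]
for almost all $z$. Then for almost all $z$, the map $\psi_z$ sends $\EP(V)$ into $\EP(X)$, and sends clusters to clusters.
\end{lemma}

\begin{proof}
Let $\Psi$ be the support of the law of $\psi_z$ in the separable metric space $C(V,X)$. Almost every $\psi_z$ is in $\Psi$, and we prove both claims for all $\psi \in \Psi$.

Let $(a,b)$ be an entropy pair of $V$, and let $A',B'$ be neighborhoods of $\psi(a),\psi(b)$. There are neighborhoods $A \ni a$, $B \ni b$ and a set $Z_0$ of positive measure such that $\psi_z(A) \subset A'$ and $\psi_z(B) \subset B'$ for $z \in Z_0$. For some $q > 0$ and all $N$, the pair $(A,B)$ has an independence set $I \subset [0,N)$ of size at least $qN$. By averaging, for a positive-measure set of $z$, at least $q\nu(Z_0)N$ elements $k \in I$ have $\theta^kz \in Z_0$. For almost every such $z$ we have $T^{\rho_k} \circ \psi_z = \psi_{\theta^k z} \circ S^k$, where $\rho_k = \sum_{0 \leq i<k} \rho(\theta^iz)$. So the corresponding times $\rho_k$, which are distinct elements of $[0,MN)$, form an independence set for $(A',B')$. Thus $(\psi(a),\psi(b)) \in \EP(X)$.

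Suppose now that every $\psi \in \Psi$ maps $\Cl_\alpha(V)$ into $\Cl_\alpha(X)$. The induced maps $\Cl_\alpha(V) \to \Cl_\alpha(X)$ satisfy the hypotheses of the lemma and depend continuously on $\psi$. By the previous paragraph they preserve $\EP$, so every $\psi \in \Psi$ maps $\Cl_{\alpha+1}(V)$ into $\Cl_{\alpha+1}(X)$. Limit steps follow from continuity.
\end{proof}

For a subshift $V$ with alphabet contained in $\N$, define its \emph{hull} by
\[ H(V) = \{\max K \;|\; K \in \Cl(V)\}. \]
This is a subshift containing $V$, and a factor of $\Cl(V)$.

\begin{lemma}
\label{lem:Hull}
Let $(f_t)_{t \in \Z}$ be a periodic sequence of nondecreasing maps $\N \to \N$, and put $f(v)_t = f_t(v_t)$. If $f(V) \subset H(V')$, then $f(H(V)) \subset H(V')$.
\end{lemma}

\begin{proof}
Entropy pairs of $H(V')$ lift to $\Cl(V')$, so $H(V')$ contains the maximum of each of its entropy pairs. By (F2) and induction on $\alpha$, it follows that $\max$ sends $\Cl_\alpha(H(V'))$ into $H(V')$. Now apply Lemma~\ref{lem:Random} to the finitely many maps $\sigma^a f \sigma^{-a} : V \to H(V')$, with $\rho = 1$. For a cluster $K$ of $V$, we see that $f(K)$ is a cluster of $H(V')$, so $f(\max K) = \max f(K) \in H(V')$.
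\end{proof}

For $L \geq 2$, let $\Sigma_L$ be the binary SFT in which distinct $1$s are at distance at least $L$. It is mixing, so all its tuples are IE-tuples. By Lemma~\ref{lem:Tuples} its nonempty finite subsets are clusters, and hence so is $\Sigma_L$. In particular $\bar 1 \in H(\Sigma_L)$.

Say that a subshift $Y$ \emph{tracks} $V$ if for each $v \in V$, some $y \in Y$ has $v \leq y \leq v + \bar 1$.

\begin{lemma}
\label{lem:Trees}
For each $m \geq 1$, there is a Borel map from trees $\Theta$ to subshifts $V_m \subset \{0,\dots,m\}^\Z$ with the following properties.
\begin{itemize}
\item If $\Theta$ is well-founded, some cluster of $V_m$ meets both $[0]$ and $[m]$.
\item If $\Theta$ is ill-founded, $V_m$ is tracked by a countable subshift of $\{0,\dots,m\}^\Z$.
\item If $\Theta = \N^*$, then $V_m = \{\bar 0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta^\uparrow$ be the tree of words that are coordinatewise at least as large as some word of $\Theta$ of the same length. By K\"onig's lemma, it is well-founded if $\Theta$ is. List the periodic points of $\Sigma_L$ as $p^L_0, p^L_1, \dots$, and for $s \in \N^*$ put
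\[ q^L_s = \prod_{0 \leq j < |s|} p^{L+j}_{s_j}, \qquad Q(L) = \{\bar 0\} \cup \{q^L_s \;|\; s \notin \Theta^\uparrow\} \subset \Sigma_L. \]
The empty product is $\bar 1$. Let $V_0(L) = \{\bar 0\}$, and let $V_{m+1}(L)$ be the smallest subshift containing
\[ \{ q \cdot (\bar 1 + v) \;|\; q \in Q(L),\ v \in V_m(L + \per q) \}, \]
where $\per q$ is the least period. We take $V_m = V_m(2)$. An occurrence of a word in $V_m(L)$ is witnessed by finitely many conditions $s \notin \Theta^\uparrow$, each involving finitely many nodes of $\Theta$. So the map is Borel. The third property is immediate.

Suppose $\Theta$ is well-founded. We claim $q^L_s \in H(V_1(L))$ for all $s$. This is clear for $s \notin \Theta^\uparrow$. If it holds for all children of $s$, then $q^L_s \cdot \Sigma_{L+|s|} \subset H(V_1(L))$ by density of periodic points, and Lemma~\ref{lem:Hull} gives $q^L_s \cdot \bar 1 \in H(V_1(L))$. The claim follows by well-founded induction. At the root it says $\bar 1 \in H(V_1(L))$.

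Next we show $\bar m \in H(V_m(L))$ for all $L$, by induction on $m$. The case $m = 0$ is trivial. If it holds for $m$, then Lemma~\ref{lem:Hull} applied to $v \mapsto q \cdot (\bar 1+v)$ gives $(m+1)q \in H(V_{m+1}(L))$ for every $q \in Q(L)$. Thus $(m+1)V_1(L) \subset H(V_{m+1}(L))$, and the same lemma gives $(m+1)\bar 1 \in H(V_{m+1}(L))$. So $V_m$ has a cluster with maximum $\bar m$. Every point of $V_m$ contains a $0$, so a shift of this cluster meets both $[0]$ and $[m]$.

Suppose instead that $\Theta$ has an infinite branch $b$. Let $E$ be the smallest subshift containing $\bar 0$ and all $p^\ell_n$ with $\ell \geq 2$ and $n \leq \max(b_0,\dots,b_\ell)$. For each $\ell$ we have taken finitely many periodic orbits, and a limit along $\ell \to \infty$ has at most one $1$. So $E$ is countable. If $s \notin \Theta^\uparrow$, then $s_j < b_j$ for some $j$, and $q^L_s \leq p^{L+j}_{s_j} \in E$. So for each $q \in Q(L)$ we can choose $\hat q \in E$ with $q \leq \hat q$.

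Let $Y_0(L) = \{\bar 0\}$, and let $Y_{m+1}(L)$ be the smallest subshift containing
\[ \{ \hat q + q \cdot y \;|\; q \in Q(L),\ y \in Y_m(L + \per q) \}. \]
Its symbols are at most $m+1$. If $v \leq y \leq v + \bar 1$, then by considering the positions with $q_t = 1$ and $q_t = 0$ separately we get
\[ q \cdot (\bar 1+v) \leq \hat q + q \cdot y \leq q \cdot (\bar 1+v) + \bar 1. \]
Such inequalities pass to shifts and limits, so $Y_m(L)$ tracks $V_m(L)$ by induction.

Countability also follows by induction. A point of $Y_{m+1}(L)$ is a limit of shifts of points $\hat q_i + q_i \cdot y_i$, and we may assume that either $q_i$ is a constant $q$, or $\per q_i \to \infty$. In the first case the limit is in $E + \sigma^a(q) \cdot Y_m(L+\per q)$ for some $a$. In the second case, note that we chose $\hat q \in \Sigma_L$, so nonzero symbols in any $Y_m(L')$ are at distance at least $L'$. The limit then differs from a point of $E$ in at most one position. Both cases give only countably many points.
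\end{proof}

\subsection{Subshifts as roof functions}

Fix a tree $\Theta$. For $n \geq 1$ put
\[ W_n = V_{2^n} \cup \bigcup_{0 \leq j < 4^n} \{j,j+1\}^\Z. \]
The first part will decide disjointness, and the second will provide CPE. Let $A = \prod_{n \geq 1} [0,4^n]$, and view $W = \prod_n W_n$ as a subset of $A^\Z$. The $n$th component of a point of $A^\Z$ is called its \emph{$n$th layer}.

We pack $W$ into a minimal system by a variant of the Toeplitz construction of Williams \cite{Wi84}, in which patterns are faded in by convex combinations. Let $P_0 = 1$ and $P_i = 64^iP_{i-1}$, and let $\Od = \varprojlim \Z/P_i\Z$, with its Haar measure. For $z \in \Od$, let $[z]_i \in [-P_i/2,P_i/2)$ be the integer congruent to $z$ modulo $P_i$. For $i \geq 1$ put $e_i(z) = \lfloor [z]_i/P_{i-1} \rfloor$ and
\[ \varphi_i(z) = \max\big(0, \min\big(1,\, 1 - 8^{-i}(|e_i(z)|-1)\big)\big). \]
On $\Z$, this function is $P_i$-periodic, is constant on the intervals $[kP_{i-1},(k+1)P_{i-1})$, and equals $1$ on $[-P_{i-1},P_{i-1}]$. It also satisfies
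\begin{equation}
\label{eq:Slow}
|\varphi_i(t+h) - \varphi_i(t)| \leq 8^{-i} \quad \mbox{for } |h| \leq P_{i-1}.
\end{equation}
Call $z \in \Od$ a \emph{hole} if $\varphi_i(z) = 0$ for all $i$. Since $\sum_i (2 \cdot 8^i+1)/64^i < 1$, the holes have positive measure. For each $n$, fix a residue class $C_n \subset \Od$ modulo $P_n$ in which the holes have positive measure.

The weights $\lambda_i = \varphi_i \prod_{j<i}(1-\varphi_j)$ and $\lambda_\infty = \prod_j (1-\varphi_j)$ are nonnegative and sum to $1$. Given $u^1,u^2,\ldots \in W$, define for $z \in \Od$ and $w \in W$
\begin{equation}
\label{eq:Fill}
\omega(z,w) = (z,\xi), \qquad \xi_t = \sum_{i \geq 1} \lambda_i(z+t)\, u^i_{[z+t]_i} + \lambda_\infty(z+t)\, w_t.
\end{equation}
This is a point of the system $\Od \times A^\Z$, with dynamics $R(z,\xi) = (z+1,\sigma\xi)$, and $R\omega(z,w) = \omega(z+1,\sigma w)$. Since $\lambda_\infty$ vanishes on $\Z$, the point $\omega_0 = (0,\eta) = \omega(0,w)$ does not depend on $w$. Let $\Omega$ be its orbit closure.

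\begin{lemma}
\label{lem:Pack}
The system $\Omega$ is minimal. The points $u^i$ can be chosen as Borel functions of $\Theta$ so that $\omega(z,w) \in \Omega$ for all $z \in \Od$ and $w \in W$.
\end{lemma}

\begin{proof}
If $|t| \leq P_{i-1}$, then $\varphi_i(t) = 1$, so $\eta$ is constant on $t + P_i\Z$. Hence $\omega_0$ is uniformly recurrent, and $\Omega$ is minimal.

Fix a countable set $D \subset \Od$ over which the graph of $z \mapsto (\lambda_\infty(z+t))_{t \in \Z}$ is dense in the whole graph. By the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Ke95}, choose a dense sequence $(w^k)_k$ in $W$ as a Borel function of $\Theta$. Let $(z_i,k_i)_i$ list each element of $D \times \N$ infinitely often, and put
\[ a_i = [z_i]_{i-1}, \qquad u^i = \sigma^{-a_i}(w^{k_i}). \]
Let $i \to \infty$ along the indices with $(z_i,k_i) = (z,k)$. For fixed $t$ we have $a_i+t \equiv z+t \pmod{P_{i-1}}$, and eventually $|a_i+t| \leq P_{i-1}$. Then
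\[ \eta_{a_i+t} = \sum_{j<i} \lambda_j(z+t)\, u^j_{[z+t]_j} + \prod_{j<i}(1-\varphi_j(z+t))\, w^k_t. \]
So $R^{a_i}\omega_0 \to \omega(z,w^k)$. By continuity in $w$, the claim holds for all $z \in D$.

For general $z$, let $z' \to z$ within $D$ so that $\lambda_\infty(z'+t) \to \lambda_\infty(z+t)$ for all $t$. The other weights are locally constant, so the probability vector of weights at $z'+t$ converges to the one at $z+t$ coordinatewise, and hence in $\ell^1$. As $[\,\cdot\,]_i$ is also locally constant, $\omega(z',w) \to \omega(z,w)$.
\end{proof}

We fix this choice. Define a continuous function $g_n : \Od \times A^\Z \to [0,2^n]$ as follows. For $z \in C_n$, let $g_n(z,\xi)$ be $2^{-n}$ times the $n$th component of $\xi_0$. Between consecutive visits of an orbit to $C_n$, interpolate linearly in time. Then
\begin{equation}
\label{eq:Slope}
|g_n \circ R - g_n| \leq 2^n/P_n \leq 32^{-n}.
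\end{equation}
So the \emph{roof function}
\[ r = 20 + \sum_{n \geq 1} (g_n \circ R - g_n) \]
is continuous on $\Od \times A^\Z$, with values in $(19,21)$. For $s \in \R$, define the \emph{crossing times} $t_k(\omega,s)$, $k \in \Z$, by $t_0 = s$ and $t_{k+1} - t_k = r(R^k\omega)$. Explicitly,
\begin{equation}
\label{eq:Times}
t_k(\omega,s) = s + 20k + \sum_n \big(g_n(R^k\omega) - g_n(\omega)\big).
\end{equation}
Let $\pi(\omega,s) \in \{0,1\}^\Z$ be the indicator function of $\{\lfloor t_k(\omega,s) \rfloor \;|\; k \in \Z\}$, so that
\begin{equation}
\label{eq:Pi}
\sigma\pi(\omega,s) = \pi(\omega,s-1), \qquad \pi(\omega,s) = \pi(R\omega,s+r(\omega)).
\end{equation}
Call $(\omega,s)$ \emph{regular} if no crossing time is an integer. For each $\omega$ this excludes countably many $s$, and $\pi$ is continuous at regular points. Our subshift is
\[ X_\Theta = \overline{\{\pi(\omega,s) \;|\; (\omega,s) \in \Omega \times \R \mbox{ regular}\}}. \]

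We will vary one layer at a time. For $v \in W_n$, let $\omega_n(z,v) = \omega(z,w)$, where the $n$th layer of $w$ is $v$ and the others are $\bar 0$. Then
\begin{equation}
\label{eq:OneLayer}
r^\circ_n(z) = (r - g_n \circ R + g_n)(\omega_n(z,v)) \in (19,21)
\end{equation}
is a Borel function of $z$ that does not depend on $v$. Moreover,
\begin{equation}
\label{eq:Hole}
g_n(\omega_n(z,v)) = 2^{-n}v_0 \quad \mbox{if } z \in C_n \mbox{ is a hole.}
\end{equation}

\begin{lemma}
\label{lem:XMinimal}
The subshift $X_\Theta$ is minimal, and $\Theta \mapsto X_\Theta$ is Borel.
\end{lemma}

\begin{proof}
We first show that the skew product $(\omega,s) \mapsto (R\omega,s+r(\omega))$ on $\Omega \times \R/\Z$ is minimal. If it is not, then by the standard criterion for group extensions \cite{Pa69} there are an integer $d \neq 0$ and a continuous $f : \Omega \to \R/\Z$ with $f \circ R - f = dr$ modulo $1$.

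Put $f_n = f - dg_n$. By \eqref{eq:OneLayer}, for $v,v' \in W_n$ the difference
\[ f_n(R^k\omega_n(z,v)) - f_n(R^k\omega_n(z,v')) \]
does not depend on $k$. If $v$ and $v'$ agree on a half-line, the two orbits are asymptotic in one direction, so the difference is $0$. For $j < 4^n$, some point of $W_n$ agrees with $\bar j$ on the left and with $\overline{j+1}$ on the right. Hence $f_n(\omega_n(z,\bar j))$ does not depend on $j$. For a hole $z \in C_n$, \eqref{eq:Hole} gives
\[ f(\omega_n(z,\bar j)) - f(\omega_n(z,\bar 0)) = dj2^{-n} \pmod 1. \]
As $n \to \infty$, the left side tends to $0$ uniformly, since the two points differ only in the $n$th layer. For $j = \lfloor 2^{n-1}/|d| \rfloor$ the right side tends to $1/2$, a contradiction.

Now let $u$ be a word of $X_\Theta$. There is a nonempty open set $O \subset \Omega \times \R$, bounded in the second coordinate, on which $\pi$ shows $u$ at the origin. By minimality of the skew product, for every $(\omega,s)$ the indices $k$ such that $(R^k\omega,t_k(\omega,s)-j) \in O$ for some $j \in \Z$ have uniformly bounded gaps. By \eqref{eq:Pi}, $u$ occurs in $\pi(\omega,s)$ at each such $j$, and $|j-t_k|$ is bounded. So $u$ occurs in $X_\Theta$ with bounded gaps, and $X_\Theta$ is minimal.

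A word $u$ occurs in $X_\Theta$ if and only if for some $k \in \Z$ and some rational $s$, the point $\pi(R^k\omega_0,s)$ shows $u$ at the origin and no crossing time of $(R^k\omega_0,s)$ is in $\{0,\dots,|u|\}$. This is a Borel condition on $\omega_0$, and hence on $\Theta$.
\end{proof}

\subsection{Implementation of trees by minimal CPE subshifts}

The following lemma turns the difference of two symbols of $W_n$ into a shift of $X_\Theta$.

\begin{lemma}
\label{lem:Displace}
For every $N \geq 1$ and all large enough $n$, there is a map $\psi : W_n \to X_\Theta$ which preserves $\EP$ and clusters, and has the following property. If $v_0 = 0$ and $v'_0 = d2^n$ with $d \in \N$, then $\psi(v)$ and $\sigma^d\psi(v')$ agree on $[-N,N]$.
\end{lemma}

\begin{proof}
For $(z,s) \in \Od \times [0,1)$, put
\[ \psi_{z,s}(v) = \pi\big(\omega_n(z,v),\, s + g_n(\omega_n(z,v))\big). \]
By \eqref{eq:OneLayer}, the crossing times here are
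\[ s + c_k(z) + g_n(R^k\omega_n(z,v)), \]
where $c_0(z) = 0$ and $c_{k+1}(z) - c_k(z) = r^\circ_n(z+k)$. For fixed $z$ and $k$, the last term depends on at most two symbols of $v$, and so takes finitely many values. Thus for each $z$ and all but countably many $s$, the argument of $\pi$ is regular for all $v$. In that case $\psi_{z,s}$ is continuous, and has values in $X_\Theta$ by Lemma~\ref{lem:Pack}.

Let $\rho(z,s) = \lfloor s + r^\circ_n(z) \rfloor$ and $\theta(z,s) = (z+1,\, s + r^\circ_n(z) - \rho(z,s))$. The map $\theta$ preserves the product of the Haar and Lebesgue measures, and \eqref{eq:Pi} gives
\[ \sigma^{\rho(z,s)} \circ \psi_{z,s} = \psi_{\theta(z,s)} \circ \sigma. \]
By Lemma~\ref{lem:Random}, almost every $\psi_{z,s}$ preserves $\EP$ and clusters.

Suppose $2N(2N+1)32^{-n} < 1$. Then we can choose such a pair $(z,s)$ so that $z \in C_n$ is a hole and $s + c_k(z)$ is at distance more than $N32^{-n}$ from $\Z$ for all $|k| \leq N$. Take $\psi = \psi_{z,s}$. By \eqref{eq:Slope} and \eqref{eq:Hole}, for $|k| \leq N$ the $k$th crossing time has integer part $\lfloor s+c_k(z) \rfloor$ for $v$, and $\lfloor s+c_k(z) \rfloor + d$ for $v'$. The crossings with $|k| > N$ are too far away to affect $\psi(v)$ or $\sigma^d\psi(v')$ on $[-N,N]$.
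\end{proof}

\begin{lemma}
\label{lem:Lower}
For every $\Theta$, the subshift $X_\Theta$ has CPE, of class at most $3$. If $\Theta$ is well-founded, then $X_\Theta \perp \Mz$.
\end{lemma}

\begin{proof}
Fix $d \geq 1$. For large $n$, the constant points $\bar 0, \bar 1, \dots, \overline{d2^n}$ form an $\EP(W_n)$-chain, as consecutive ones lie in a common full shift inside $W_n$. Apply Lemma~\ref{lem:Displace} and let $N \to \infty$. We find that $\EP(X_\Theta)^{(3)}$, the topological closure of the transitive closure of $\EP(X_\Theta)$, contains a pair $(\sigma^dx,x)$. By minimality it contains this pair for every $x$. Since $d$ was arbitrary and forward orbits are dense, it equals $X_\Theta^2$.

If $\Theta$ is well-founded, Lemma~\ref{lem:Trees} gives a cluster of $V_{2^n}$, and thus of $W_n$, that meets $[0]$ and $[2^n]$. Apply Lemma~\ref{lem:Displace} with $d = 1$ and let $N \to \infty$. A limit point of the image clusters contains both $x$ and $\sigma x$ for some $x$, and Theorem~\ref{thm:Minimal} applies.
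\end{proof}

\begin{lemma}
\label{lem:Upper}
If $\Theta$ is ill-founded, then $X_\Theta$ is not disjoint from $\Mz$.
\end{lemma}

\begin{proof}
The constant $\overline{j+1}$ tracks $\{j,j+1\}^\Z$. So by Lemma~\ref{lem:Trees}, $W_n$ is tracked by a countable, and hence zero-entropy, subshift $Y_n \subset \{0,\dots,4^n\}^\Z$. Replace each layer of each $u^i$ by a point of the corresponding $Y_n$ that tracks it, and let $\tilde\omega_0 = (0,\tilde\eta)$ be the point given by \eqref{eq:Fill} for the new sequence. All components of $\tilde\eta - \eta$ are in $[0,1]$, so $0 \leq g_n(R^k\tilde\omega_0) - g_n(R^k\omega_0) \leq 2^{-n}$. By \eqref{eq:Times},
\begin{equation}
\label{eq:Clock}
|t_k(\tilde\omega_0,s) - t_k(\omega_0,s)| \leq 1 \quad \mbox{for all } k \mbox{ and } s.
\end{equation}

We claim that the orbit closure $\tilde\Omega$ of $\tilde\omega_0$ has zero entropy. It is enough to show this for each layer of $\tilde\eta$. By a theorem of Glasner and Weiss \cite{GlWe95}, the system of all probability measures on a zero-entropy system has zero entropy. The closed convex hull $\hat Y_n \subset [0,4^n]^\Z$ of $Y_n$ is a factor of such a system by the barycenter map, so it has zero entropy.

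Consider the $n$th layer of $\tilde\eta$ on a block $[kP_j,(k+1)P_j)$. The terms with $i \leq j$ in \eqref{eq:Fill} do not depend on $k$. For $i > j$, both $\varphi_i(t)$ and $[t]_i - t$ are constant on the block. So the remaining terms add up to $\prod_{i \leq j}(1-\varphi_i(t))$ times a word of $\hat Y_n$. The blocks are therefore images of words of $\hat Y_n$ of length $P_j$ under a single map which is $1$-Lipschitz for the supremum norm. For each $\epsilon > 0$, they have an $\epsilon$-net of size $e^{o(P_j)}$ as $j \to \infty$. The layer is a concatenation of these blocks, which proves the claim.

Let $(Y,S)$ be the time-one map of the special flow over $\tilde\Omega$ with roof $r$. It has zero entropy by Abramov's formula and the variational principle. The open set $V \subset Y$ of points with height in $(8,12)$ meets every $S$-orbit.

Choose $s$ so that $(\omega_0,s)$ is regular, and put $x = \pi(\omega_0,s)$. Let $y \in Y$ be a point whose flow orbit crosses the base at the times $t_k(\tilde\omega_0,s)$. If $x_j = 1$, then by \eqref{eq:Clock} the time $j$ is within $2$ of such a crossing, so $S^jy \notin V$. Thus the orbit closure of $(x,y)$ misses $[1] \times V$. A minimal subsystem of it is a joining of $X_\Theta$ with a minimal $Y_0 \subset Y$. It is not the product, because $X_\Theta$ meets $[1]$ and $Y_0$ meets $V$.
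\end{proof}

\classthree*

\begin{proof}
Take $X = X_\Theta$ for $\Theta = \N^*$. By Lemma~\ref{lem:Upper} and Theorem~\ref{thm:Minimal}, it is not disjoint from some minimal zero-entropy subshift. Its CPE class is $3$ by Lemma~\ref{lem:Lower} and Theorem~\ref{thm:ClassTwo}.

For this tree, the $n$th layer of $u^i$ lies in $\{j_{i,n},j_{i,n}+1\}^\Z$ for some $j_{i,n} < 4^n$. So the $n$th component of $\eta_t$ lies in $[b_n(t),b_n(t)+1]$, where $b_n(t) = \sum_i \lambda_i(t)j_{i,n}$. As a function of the numbers $\varphi_i(t)$, this sum is $4^n$-Lipschitz in each variable. Adding $P_i$ to $t$ does not change $\varphi_1,\dots,\varphi_i$, so \eqref{eq:Slow} gives
\[ |b_n(t+P_i) - b_n(t)| \leq 4^n 8^{-i}/7. \]
The sum of these bounds over $i \geq n$ is less than $1$.

Let $h$ be a finite sum of distinct $P_i$ with $i \geq 1$. For a given $n$, write $h = h' + h''$, where $h'$ collects the terms with $i \geq n$. Moving by $h'$ preserves $C_n$ and changes the $n$th layer of $\eta$ by at most $2$, so along the orbit of $\omega_0$ it changes $g_n$ by at most $2 \cdot 2^{-n}$. Since $h'' \leq 2P_{n-1}$, moving by $h''$ changes $g_n$ by at most $2^{n+1}64^{-n} \leq 2^{-n}$, by \eqref{eq:Slope}. Summing over $n$ in \eqref{eq:Times},
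\[ |t_{k+h}(\omega_0,s) - t_k(\omega_0,s) - 20h| \leq 3. \]

Consecutive crossings are more than $19$ apart. So for regular $(\omega_0,s)$ and $x = \pi(\omega_0,s)$, if $x_j = 1$ then $x_{j+20h+10} = 0$. By minimality this holds for all $x \in X$. Hence $\sigma^{20h}[1]$ and $\sigma^{-10}[1]$ do not intersect in $X$. The numbers $20h$ form an IP-set, so $X$ is not mildly mixing.
\end{proof}

\completethm*

\begin{proof}
By Theorem~\ref{thm:Minimal}, a minimal subshift $X$ fails to be disjoint from $\Mz$ exactly when there are a minimal zero-entropy subshift $Y$ and a proper subsystem of $X \times Y$. Minimality and zero entropy are Borel properties of subshifts, so this condition is analytic, and our set is coanalytic. By Lemmas~\ref{lem:XMinimal}, \ref{lem:Lower} and~\ref{lem:Upper}, the map $\Theta \mapsto X_\Theta$ is a Borel reduction of the well-founded trees to it, with values of CPE class at most $3$.

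For the last claim, note that $\mathcal{F} \mapsto \EP(\mathcal{F})$ is Borel on the subsystems of any fixed system, by the argument used in \cite{DaGa21}. Indeed, by (F3), $\EP(\mathcal{F})$ meets an open set $O$ if and only if either the diagonal of $\mathcal{F}$ does, or there are closures $B,B'$ of basic open sets such that $B \times B' \subset O$ and $(B \cap \mathcal{F}, B' \cap \mathcal{F})$ has positive independence density. That a given finite set is an independence set for this pair is a closed condition on $\mathcal{F}$.

Continuous images and closures of countable unions are Borel operations on compact sets. By induction, $X \mapsto \Cl_\alpha(X)$ is Borel for each countable $\alpha$. So the minimal subshifts with $X \in \Cl_\alpha(X)$ form a Borel set. It is contained in our complete coanalytic set, and therefore is not all of it.
\end{proof}

\subsection{Not every pair in a cluster is an entropy pair}

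We end with a small example of how the merging process finds entropy that is invisible at the level of points.

\begin{example}
List the periodic points of $\{1,2\}^\Z$ as $p_2,p_3,\dots$, and let $X \subset \{0,1,2\}^\Z$ be the smallest subshift containing all the sets $p_n \cdot \Sigma_n$. Besides their shifts, it contains only points with at most one nonzero symbol.

No entropy pair lies in $[1] \times [2]$. Indeed, a large independence set of density $q$ in an interval has two elements within distance $2/q$. All patterns on it must then be read from shifts of the $p_n$ with $n \leq 2/q$, and the number of these is bounded.

On the other hand, each $p_n \cdot \Sigma_n$ is a cluster by Lemma~\ref{lem:Random}. For $y \in \{1,2\}^\Z$, let $K_y$ consist of $\bar 0$ and the points that agree with $y$ in one position and are $0$ elsewhere. Letting $p_n \to y$ along a subsequence shows that $K_y$ is a cluster. Thus $y \mapsto K_y$ embeds a full shift in $\Cl(X)$, and $K_{\bar 1} \cup K_{\bar 2}$ is a cluster meeting both $[1]$ and $[2]$.
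\end{example}

\end{document}
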